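\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand*{\diff}{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Mixing for Time-Changes of Nilflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avila, Forni, Ravotti and Ulcigrai proved that every nilmanifold of step at
least $2$ carries a dense space of smooth functions whose associated
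time-changes, for any completely irrational nilflow, are either measurably
trivial or mixing. We give a short, self-contained proof of this theorem, for
the same space of functions. The growth of ergodic integrals is deduced from
mixing relative to the central fibers, and shearing is turned into mixing by a
compactness argument on a single fiber. No estimates on sublevel sets or on
distortion are needed.
\end{abstract}

\maketitle

\section{Introduction}

In a \emph{parabolic} flow nearby orbits separate, but only at a subexponential
rate. The basic homogeneous examples are horocycle flows and nilflows of step at
least $2$. The former are mixing, while the latter have a linear flow on a torus
as a factor and so are not even weakly mixing. Avila, Forni, Ravotti and
Ulcigrai \cite{AFRU} showed that this obstruction is fragile: within a dense
class, every non-trivial change of speed along the orbits makes an ergodic
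nilflow mixing. The purpose of this paper is to give a short proof of their
theorem.

\subsection{Previous results on time-changes}
A \emph{time-change} of the flow of a vector field $X$ is the flow of $X/\alpha$,
where $\alpha$ is a positive function. It is \emph{measurably trivial} if
$\alpha$ is measurably cohomologous to a constant (see \S\ref{sec:basic}).

Smooth time-changes of horocycle flows are mixing by a theorem of Marcus
\cite{Ma}, which Forni and Ulcigrai \cite{FU} made quantitative. For nilflows,
the dichotomy between triviality and mixing was discovered by Avila, Forni and
Ulcigrai \cite{AFU} in the Heisenberg case. Ravotti \cite{Rav} extended it to
quasi-abelian filiform nilflows, and the general case was settled in \cite{AFRU}.
For Heisenberg nilflows with Diophantine frequencies, Forni and Kanigowski
\cite{FK} obtained rates of mixing. To our knowledge, the proof in \cite{AFRU} is
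so far the only one which covers all nilmanifolds.

\subsection{Main result}
We prove the following statement, which is \cite[Theorem 1.1]{AFRU}.

\begin{theorem}\label{thm:main}
Let $M$ be a nilmanifold of step at least $2$. There is a dense subspace
$\PP(M)\subset\mathscr C^\infty(M,\R)$ such that, for every completely irrational
nilflow on $M$, with generator $X$, and every positive $\alpha\in\PP(M)$, the flow
generated by $X/\alpha$ is either measurably trivial or mixing.
\end{theorem}

The space $\PP(M)$ is the one used in \cite{AFRU} (see Definition
\ref{def:class}), and no Diophantine condition is imposed. Beyond elementary
analysis, the proof relies on three classical results: the rational structure of
nilmanifolds, the unique ergodicity of completely irrational nilflows, and
Birkhoff's ergodic theorem. Like the original proof, it gives no rate of mixing
and does not cover arbitrary smooth time-changes.

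\subsection{Strategy of the proof}
The outline, an induction on the step with two cases, is that of \cite{AFRU}.
A central torus $K$ acts on $M$, and $\alpha$ is the sum of a $K$-invariant
function $\beta$ and of finitely many eigenfunctions $\alpha_v$ of $K$. If all the
$\alpha_v$ are coboundaries, one replaces $\alpha$ by $\beta$ and passes to $M/K$.
This is possible because the flow of $X/\beta$ is mixing relative to $M/K$.
Otherwise, one shows that the ergodic integrals of some $\alpha_v$ \emph{grow} in
measure, and that this growth \emph{shears} the $K$-orbits and produces mixing.
These two steps take up most of \cite{AFRU}, and we do both differently.

\emph{Growth.} As in \cite{AFU}, growth on average is upgraded to growth at all
large times by a \emph{decoupling} lemma. In \cite[\S4.5]{AFRU} decoupling is
proved by following curves under the flow and estimating sublevel sets of
trigonometric polynomials. We observe that it is a formal consequence of relative
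mixing, which the induction requires anyway. Indeed, if $g$ is an eigenfunction of
$K$, then so is every power of its phase $g/|g|$. Relative mixing, applied to these
powers, says that the angle between $g$ and its translate by the flow becomes
uniformly distributed.

\emph{Shearing.} The shear along a $K$-orbit is an ergodic integral whose length
varies along that orbit, so it is not a trigonometric polynomial. In
\cite[\S5.3]{AFRU} this difficulty is met with Gr\"onwall, sublevel set and
distortion estimates. We compare the length with the corresponding length for
$\beta$, which is constant on the orbit. If $R$ is the size of the ergodic
integrals of the $\alpha_v$, the two lengths differ by $O(R)$, and by unique
ergodicity this changes the shear only by $o(R)$. After division by the constant
$R$, the shear therefore converges along a subsequence to a non-zero trigonometric
polynomial. All we need to know about this polynomial is that its zero set is null.

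Relative mixing and mixing of the sheared orbits then come from one formula for
derivatives and one integration by parts. This use of integration by parts is
familiar from \cite{FU} and from the commutator criteria of Tiedra de Aldecoa
\cite{Tie} and of Richard and Tiedra de Aldecoa \cite{RT}.

\subsection{Structure of the paper}
Section \ref{sec:background} fixes the notation, and Section \ref{sec:class}
introduces the space $\PP(M)$. Relative mixing and the growth of ergodic integrals
are proved in Section \ref{sec:tools}. Section \ref{sec:proof} contains the
shearing argument and the induction. A classical lemma on cocycles is proved in
the Appendix.

\section{Background}\label{sec:background}

\subsection{Time-changes, coboundaries and mixing}\label{sec:basic}
Let $\phi$ be the flow of a smooth vector field $X$ on a compact manifold $M$, and
assume that it has a unique invariant probability measure $\mu$. For a continuous
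function $f\colon M\to\C$ we write
\[
S_Tf(x)=\int_0^T f(\phi_r x)\diff r .
\]
By unique ergodicity, $S_Tf/T\to\int f\diff\mu$ uniformly as $|T|\to\infty$. In
particular,
\begin{equation}\label{eq:ue}
\int f\diff\mu=0\quad\Longrightarrow\quad
\sup_{|T|\le R}\|S_Tf\|_\infty=o(R)\quad\text{as }R\to\infty .
\end{equation}

For a smooth function $a>0$, let $\phi^a$ be the flow of $X/a$. It is given by
\[
\phi^a_t(x)=\phi_{\tau_a(x,t)}(x),\qquad\text{where}\qquad
S_{\tau_a(x,t)}a(x)=t ,
\]
and it preserves the probability measure $\mu_a=a\mu/\int a\diff\mu$. The function
$\tau_a$ is smooth, and $\tau_a(x,t)/t\to1/\int a\diff\mu$ uniformly as
$t\to\infty$. A change of variable gives
\begin{equation}\label{eq:change}
\int_0^t (f/a)(\phi^a_s x)\diff s=S_{\tau_a(x,t)}f(x).
\end{equation}
Hence the ergodic averages of continuous functions along $\phi^a$ converge
uniformly to their $\mu_a$-means, and $\phi^a$ is uniquely ergodic.

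The flow $\phi^a$ is \emph{mixing} if $f\circ\phi^a_t\to0$ weakly in $L^2(\mu_a)$
as $t\to+\infty$, for every $f\in L^2(\mu_a)$ of zero mean. Since $\mu$ and $\mu_a$
have bounded densities with respect to each other, they define the same $L^2$
space and the same weak convergence. The operators $f\mapsto f\circ\phi^a_t$ are
uniformly bounded, so the functions $f$ for which $f\circ\phi^a_t\to0$ weakly form
a closed subspace of $L^2$.

A continuous function $f$ is a \emph{measurable coboundary} if there are a Borel
function $u$ and a $\phi$-invariant set of full measure on which
$S_Tf=u\circ\phi_T-u$ for all $T\in\R$. Measurable coboundaries form a vector
space. The time-change $\phi^a$ is \emph{measurably trivial} if $a-c$ is a
measurable coboundary for some constant $c>0$. We recall a standard fact (see
\cite[\S9]{Kat}) together with its proof.

\begin{lemma}[Cohomologous time-changes]\label{lem:cohomologous}
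Let $a,b>0$ be smooth and let $a-b$ be a measurable coboundary. If $\phi^a$ is
mixing, then so is $\phi^b$.
\end{lemma}

\begin{proof}
Write $S_Ta-S_Tb=u\circ\phi_T-u$ with $u$ real, and set $h(x)=\phi^b_{u(x)}(x)$.
If $T=\tau_a(x,t)$, then $\phi^a_tx=\phi_Tx=\phi^b_{S_Tb(x)}x$. So for almost every
$x$ and all $t$,
\[
h(\phi^a_tx)=\phi^b_{u(\phi_Tx)+S_Tb(x)}(x)=\phi^b_{u(x)+t}(x)=\phi^b_t(h(x)).
\]
Thus $h_*\mu_a$ is $\phi^b$-invariant, hence equal to $\mu_b$, and $\phi^b$ is a
factor of $\phi^a$.
\end{proof}

\subsection{Nilmanifolds}\label{sec:nil}
Let $G$ be a connected, simply connected nilpotent Lie group with Lie algebra $\g$,
let $\Gamma$ be a lattice in $G$, and let $M=\Gamma\backslash G$, with Haar
probability measure $\mu$. Set $\g_1=\g$ and $\g_{j+1}=[\g,\g_j]$, so that
$[\g_i,\g_j]\subset\g_{i+j}$. The \emph{step} is the largest $k$ with $\g_k\ne0$.
Each $W\in\g$ defines a vector field on $M$. Its flow $x\mapsto x\exp(sW)$ preserves
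$\mu$, so $\int Wf\diff\mu=0$ for every smooth $f$.

We use the following facts from Malcev's theory \cite[Chapter 5]{CG}. The $\Q$-span
$\g_\Q$ of $\log\Gamma$ is a Lie algebra over $\Q$ with $\g=\g_\Q\otimes\R$, and each
$\g_j$ is spanned by elements of $\g_\Q$. The set $\Lambda=\g_k\cap\log\Gamma$ is a
lattice in $\g_k$, whose $\Q$-span is $\g_k\cap\g_\Q$. The image of $\Gamma$ in
$G/\exp\g_k$ is a lattice.

An element $X\in\g$ is \emph{completely irrational} if $\lambda(X)\ne0$ for every
non-zero linear form $\lambda$ on $\g$ which vanishes on $\g_2$ and is rational on
$\g_\Q$. Equivalently, the coordinates of $X$ in a rational basis of $\g/\g_2$ are
linearly independent over $\Q$.

\begin{theorem}[\cite{AGH}]
If $X$ is completely irrational, then $\mu$ is the only probability measure
invariant under the nilflow $\phi_t(x)=x\exp(tX)$.
\end{theorem}

From now on $X$ is completely irrational and $\phi$ is its nilflow.

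\section{Central fibers and time-changes}\label{sec:class}

\subsection{Fourier decomposition along the fibers}
Let $k\ge2$. The torus $K=\g_k/\Lambda$ acts on $M$ by $x\mapsto x\exp z$. Since
$\g_k$ is central, this action commutes with the flow of every element of $\g$. Its
orbits are the fibers of the projection $\pi\colon M\to\overline M=M/K$ onto a
nilmanifold of step $k-1$. As $\g_k\subset\g_2$, the flow $\phi$ projects to a
completely irrational nilflow $\overline\phi$ on $\overline M$.

Let $\Lambda^*$ be the set of linear forms $v$ on $\g_k$ with $v(\Lambda)\subset\Z$,
and let $e_v(z)=e^{2\pi i v(z)}$ be the corresponding characters of $K$. Then
\[
L^2(\mu)=\bigoplus_{v\in\Lambda^*}H_v,\qquad
H_v=\{f: f(x\exp z)=e_v(z)f(x)\},
\]
and the orthogonal projection onto $H_v$ is given by
$f_v(x)=\int_K f(x\exp z)\overline{e_v(z)}\diff z$. It preserves smoothness, so
smooth functions are dense in $H_v$. We have $H_0=\pi^*L^2(\overline M)$, and
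$Zf=2\pi i\,v(Z)f$ for $Z\in\g_k$ and smooth $f\in H_v$.

The only algebraic input is a weak form of the existence of \emph{Heisenberg
triples} $(X,Y,Z)$, proved in \cite[\S3.3]{AFRU}.

\begin{lemma}[Heisenberg triples]\label{lem:triple}
For every $v\in\Lambda^*\setminus\{0\}$ there is $Y\in\g$ such that $Z=[X,Y]$ lies in
$\g_k$ and $v(Z)\ne0$.
\end{lemma}

\begin{proof}
Since $\g_k=[\g,\g_{k-1}]$, there is $Y\in\g_{k-1}\cap\g_\Q$ for which the linear
form $\lambda(W)=v([W,Y])$ on $\g$ is not zero. This form is rational on $\g_\Q$, and
it vanishes on $\g_2$ because $[\g_2,\g_{k-1}]=0$. Hence $\lambda(X)\ne0$.
\end{proof}

\subsection{The class of time-changes}

\begin{definition}[{\cite[\S3.4]{AFRU}}]\label{def:class}
If $k=1$, then $M$ is a torus and $\PP(M)$ is the space of real trigonometric
polynomials. If $k\ge2$, then $\PP(M)$ is the space of smooth real functions $\alpha$
such that $\alpha_v=0$ for all but finitely many $v$, and $\alpha_0$ is the pull-back
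of an element of $\PP(\overline M)$.
\end{definition}

This space does not depend on $X$.

\begin{lemma}[Density]\label{lem:density}
The space $\PP(M)$ is dense in $\mathscr C^\infty(M,\R)$.
\end{lemma}

\begin{proof}
The case $k=1$ is classical. Let $k\ge2$ and let $f$ be smooth and real. The
projections $f\mapsto f_v$ commute with the vector fields in $\g$, so integration by
parts on $K$ shows that every $\mathscr C^r$ norm of $f_v$ decays faster than any
power of $|v|$. Hence the real functions $\sum_{|v|\le n}f_v$ converge to $f$ in
$\mathscr C^\infty(M)$. It remains to approximate $f_0$, which is possible by
induction on $k$.
\end{proof}

\section{Tools for mixing}\label{sec:tools}

Throughout this section $k\ge2$.

\subsection{A shearing criterion}
The following lemma is a variant of \cite[Proposition 2.1]{RT}. We will apply it once
on $M$ and once on $K$.

\begin{lemma}[Mixing via shearing]\label{lem:criterion}
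Let $\Sigma$ be a compact manifold and let $W$ be a smooth vector field preserving a
smooth probability measure $\nu$. Let $u_n,h_n$ be uniformly bounded sequences of
smooth functions, let $R_n\to\infty$, and let $P$ be a continuous function which is
non-zero almost everywhere. If
\[
R_n^{-1}\,Wu_n+Ph_n\to0\quad\text{uniformly},
\]
then $h_n\to0$ weakly in $L^2(\nu)$.
\end{lemma}

\begin{proof}
For smooth $g$, integration by parts gives
\[
\int h_n\,Pg\diff\nu=R_n^{-1}\int u_n\,Wg\diff\nu+o(1)\to0 .
\]
The functions $Pg$ are dense in $L^2(\nu)$, because $P\ne0$ almost everywhere.
\end{proof}

\subsection{Derivatives of the time-changed flow}
The next identity is a form of the pushforward formulas of \cite[\S4.2]{AFRU}.

\begin{lemma}[Pushforwards]\label{lem:push}
Let $a>0$ be smooth, and let $W\in\g$ be such that $W'=[X,W]$ is central and $W'a=0$.
Write $V=X/a$ and $\tau=\tau_a(\cdot,t)$. Then, for every smooth $u$,
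\begin{equation}\label{eq:push}
W(u\circ\phi^a_t)=(Wu)\circ\phi^a_t-\tau\cdot(W'u)\circ\phi^a_t
-S_\tau(Wa)\cdot(Vu)\circ\phi^a_t .
\end{equation}
\end{lemma}

\begin{proof}
Since $\exp(sW)\exp(rX)=\exp(rX)\exp(s(W-rW'))$, we have
$W(u\circ\phi_r)=(Wu-rW'u)\circ\phi_r$. By the chain rule,
\[
W(u\circ\phi^a_t)=(Wu-\tau W'u)\circ\phi^a_t+(W\tau)\cdot(Xu)\circ\phi^a_t ,
\]
where the factor $\tau$ is evaluated at the initial point. Also
$W(a\circ\phi_r)=(Wa)\circ\phi_r$, so differentiating the equation $S_\tau a=t$ gives
$(W\tau)\cdot a\circ\phi^a_t=-S_\tau(Wa)$.
\end{proof}

\subsection{Relative mixing}
For the rest of this section, $\beta>0$ is a smooth $K$-invariant function, and we
abbreviate $\psi=\phi^\beta$ and $m=\mu_\beta$. The function $\tau_\beta(\cdot,t)$ is
$K$-invariant, so $\psi$ commutes with $K$. The following property is called
\emph{wrapping in the fibers} in \cite{AFRU}.

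\begin{proposition}[Relative mixing]\label{prop:relative}
If $v\ne0$ and $f\in H_v$, then $f\circ\psi_t\to0$ weakly in $L^2$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
We may assume that $f$ is smooth. Take $Y$ and $Z$ from Lemma \ref{lem:triple}, and
apply \eqref{eq:push} with $a=\beta$, $W=Y$ and $u=f$. Here
$\tau/t\to1/\int\beta\diff\mu$, and $S_\tau(Y\beta)=o(t)$ by \eqref{eq:ue}, both
uniformly. Therefore
\[
t^{-1}\,Y(f\circ\psi_t)+\frac{2\pi i\,v(Z)}{\int\beta\diff\mu}\,f\circ\psi_t\to0
\quad\text{uniformly},
\]
and Lemma \ref{lem:criterion} applies on $M$, with $P$ a non-zero constant.
\end{proof}

\subsection{Growth of ergodic integrals}
For a continuous function $f$, let
\[
F_t(x)=S_{\tau_\beta(x,t)}f(x).
\]
By \eqref{eq:change}, this is a cocycle over $\psi$, that is,
$F_{t+s}=F_t+F_s\circ\psi_t$. If $f\in H_v$, then $F_t\in H_v$ for all $t$.

\begin{theorem}[Growth in measure]\label{thm:growth}
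Let $v\ne0$ and let $f\in H_v$ be continuous. If $f$ is not a measurable coboundary,
then $m\{|F_t|\le C\}\to0$ as $t\to+\infty$, for every $C>0$.
\end{theorem}

We need two lemmas. The first is a classical measurable version of the
Gottschalk--Hedlund theorem (compare \cite{Sch,AFU}), and is proved in the Appendix.

\begin{lemma}[Growth on average]\label{lem:average}
If a continuous function $f$ is not a measurable coboundary, then for every $L>0$
\[
\lim_{\ell\to\infty}\frac1\ell\int_0^\ell m\{|F_s|\le L\}\diff s=0 .
\]
\end{lemma}

The second is obtained from Proposition \ref{prop:relative} in the manner of Weyl's
equidistribution criterion.

\begin{lemma}[Decoupling]\label{lem:decoupling}
Let $v\ne0$ and let $g\in H_v$ be continuous. For every $C>0$ and every integer
$N\ge1$,
\[
\limsup_{t\to+\infty}\,m\{|g\circ\psi_t-g|\le C\}\le m\{|g|\le4CN\}+\frac4N .
\]
\end{lemma}

\begin{proof}
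Let $\omega=g/|g|$ where $g\ne0$ and $\omega=0$ elsewhere, and set
$\zeta_t=(\omega\circ\psi_t)\,\overline\omega$. For $j\ge1$ we have
$\omega^j\in H_{jv}$, so $\int\zeta_t^j\diff m\to0$ by Proposition
\ref{prop:relative}. Since $|\zeta_t|\in\{0,1\}$, expanding the square gives
\begin{equation}\label{eq:weyl}
\int\big|\zeta_t+\zeta_t^2+\dots+\zeta_t^N\big|^2\diff m\le N+o(1).
\end{equation}
At a point where $|g|>4CN$ and $|g\circ\psi_t-g|\le C$, we have
\[
|\zeta_t-1|=|\omega\circ\psi_t-\omega|\le\frac{2|g\circ\psi_t-g|}{|g|}\le\frac1{2N}.
\]
Then $|\zeta_t^j-1|\le1/2$ for $1\le j\le N$, and the sum in \eqref{eq:weyl} has
modulus at least $N/2$. By Chebyshev's inequality, such points form a set of measure
at most $4/N+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $A_t=\{|F_t|\le C\}$. The cocycle relation gives
$F_t\circ\psi_s-F_t=F_s\circ\psi_t-F_s$, so
\[
A_t\cap\psi_{-s}A_t\subset\{|F_s\circ\psi_t-F_s|\le2C\}.
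\]
As in Khintchine's recurrence theorem, the Cauchy--Schwarz inequality and the
invariance of $m$ give, for every $\ell>0$,
\[
m(A_t)^2\le\int\Big(\frac1\ell\int_0^\ell\one_{A_t}\circ\psi_s\diff s\Big)^2\diff m
\le\frac2\ell\int_0^\ell m(A_t\cap\psi_{-s}A_t)\diff s .
\]
Let $t\to+\infty$. By Fatou's lemma, and Lemma \ref{lem:decoupling} with $g=F_s$,
\[
\limsup_{t\to+\infty}m(A_t)^2\le\frac2\ell\int_0^\ell m\{|F_s|\le8CN\}\diff s+\frac8N .
\]
Now let $\ell\to\infty$, using Lemma \ref{lem:average}, and then let $N\to\infty$.
\end{proof}

\section{Proof of mixing by induction}\label{sec:proof}

\subsection{Decomposition of the time-change}
Let $k\ge2$ and let $\alpha\in\PP(M)$ be positive. We write
\[
\alpha=\beta+\sum_{v\in E}\alpha_v,\qquad\beta=\alpha_0=\overline\beta\circ\pi ,
\]
where $E\subset\Lambda^*\setminus\{0\}$ is finite and
$\overline\beta\in\PP(\overline M)$. The function $\beta$ is positive, being an
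average of $\alpha$. There are two cases:
\begin{itemize}
\item[(i)] every $\alpha_v$ with $v\in E$ is a measurable coboundary;
\item[(ii)] some $\alpha_v$ with $v\in E$ is not a measurable coboundary.
\end{itemize}

\subsection{Case (i): passing to the quotient}

\begin{proposition}\label{prop:coboundary}
Assume (i). If the time-change $\overline\phi{}^{\overline\beta}$ on $\overline M$ is
measurably trivial, then so is $\phi^\alpha$. If it is mixing, then so is
$\phi^\alpha$.
\end{proposition}

\begin{proof}
By assumption $\alpha-\beta$ is a measurable coboundary. The first claim follows,
since coboundaries on $\overline M$ pull back to coboundaries on $M$.

For the second, by Lemma \ref{lem:cohomologous} it is enough to show that
$\phi^\beta$ is mixing. Let $f=\sum_v f_v\in L^2$ have zero $\mu_\beta$-mean. For
$v\ne0$, we have $f_v\circ\phi^\beta_t\to0$ weakly by Proposition
\ref{prop:relative}. The component $f_0$ has zero $\mu_\beta$-mean, and $\phi^\beta$
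acts on $H_0=\pi^*L^2(\overline M)$ as the mixing flow
$\overline\phi{}^{\overline\beta}$. So $f_0\circ\phi^\beta_t\to0$ weakly as well, and
hence $f\circ\phi^\beta_t\to0$ weakly.
\end{proof}

\subsection{Case (ii): shearing of the fibers}

\begin{proposition}\label{prop:noncoboundary}
Assume (ii). Then $\phi^\alpha$ is mixing.
\end{proposition}

Let $V=X/\alpha$, and define
\[
F^v_t(x)=S_{\tau_\beta(x,t)}\alpha_v(x),\qquad R_t(x)=\sum_{v\in E}|F^v_t(x)| .
\]
By Theorem \ref{thm:growth}, $R_t\to\infty$ in measure. The main step concerns a
single fiber.

\begin{lemma}[Sheared fibers]\label{lem:fiber}
Let $x\in M$ and $t_n\to+\infty$ be such that $R_n=R_{t_n}(x)\to\infty$. Then, for
every smooth function $u$ on $M$, the functions
\[
h_n(z)=(Vu)\big(\phi^\alpha_{t_n}(x\exp z)\big)
\]
tend to zero weakly in $L^2(K)$.
\end{lemma}

\begin{proof}
It is enough to show that every subsequence has a further subsequence with this
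property. So we may assume that $F^v_{t_n}(x)/R_n\to c_v$ for each $v\in E$, where
$\sum_v|c_v|=1$. Choose $Z\in\g_k$ with $v(Z)\ne0$ for all $v\in E$. Then
\[
P=\sum_{v\in E}2\pi i\,v(Z)\,c_v\,e_v
\]
is a non-zero trigonometric polynomial on $K$, so it is non-zero almost everywhere.

Write $y=x\exp z$. All the estimates below are uniform in $z\in K$. We compare the
two times
\[
\tau_n=\tau_\alpha(y,t_n)\qquad\text{and}\qquad
T_n=\tau_\beta(y,t_n)=\tau_\beta(x,t_n).
\]
The second does not depend on $z$, and $S_{T_n}\alpha_v(y)=e_v(z)F^v_{t_n}(x)$. Since
$S_{\tau_n}\alpha(y)=t_n=S_{T_n}\beta(y)$, we get
\[
(\min\alpha)\,|\tau_n-T_n|\le|S_{T_n}\alpha(y)-S_{\tau_n}\alpha(y)|
=|S_{T_n}(\alpha-\beta)(y)|\le R_n .
\]
The function $Z\alpha=\sum_{v\in E}2\pi i\,v(Z)\alpha_v$ has zero mean. By
\eqref{eq:ue}, its integral over an orbit segment of length $O(R_n)$ is $o(R_n)$.
Hence
\begin{equation}\label{eq:shear}
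S_{\tau_n}(Z\alpha)(y)=S_{T_n}(Z\alpha)(y)+o(R_n)=R_nP(z)+o(R_n).
\end{equation}
Now let $u_n(z)=u(\phi^\alpha_{t_n}(x\exp z))$, and regard $Z$ as a constant vector
field on $K$. Formula \eqref{eq:push}, with $a=\alpha$, $W=Z$ and $W'=0$, reads
\[
Zu_n(z)=(Zu)(\phi^\alpha_{t_n}y)-S_{\tau_n}(Z\alpha)(y)\,h_n(z).
\]
The first term on the right is bounded, so \eqref{eq:shear} gives
$R_n^{-1}Zu_n+Ph_n\to0$ uniformly. We conclude by Lemma \ref{lem:criterion} on $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noncoboundary}]
Let $u$ and $g$ be smooth. Every sequence of times tending to $+\infty$ has a
subsequence $t_n$ along which $R_{t_n}\to\infty$ almost everywhere. By the
$K$-invariance of $\mu$, Lemma \ref{lem:fiber} and bounded convergence,
\[
\int_M(Vu)\circ\phi^\alpha_{t_n}\cdot g\diff\mu
=\int_M\int_K(Vu)\big(\phi^\alpha_{t_n}(x\exp z)\big)\,g(x\exp z)\diff z\diff\mu(x)
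\to0 .
\]
Therefore $(Vu)\circ\phi^\alpha_t\to0$ weakly as $t\to+\infty$.

It remains to note that the functions $Vu$ are dense among the $L^2$ functions of zero
$\mu_\alpha$-mean. Indeed, if $f$ is smooth with zero $\mu_\alpha$-mean, and
$u=-\int_0^\ell(1-s/\ell)\,f\circ\phi^\alpha_s\diff s$, then
$Vu=f-\frac1\ell\int_0^\ell f\circ\phi^\alpha_s\diff s$, which tends to $f$ as
$\ell\to\infty$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Density is Lemma \ref{lem:density}. We prove by induction on $k\ge1$ that
$\phi^\alpha$ is measurably trivial or mixing for every positive $\alpha\in\PP(M)$.

If $k=1$, every non-trivial character of the torus $M$ is an eigenfunction of $X$
with non-zero eigenvalue. So $\alpha-\int\alpha\diff\mu=Xu$ for a trigonometric
polynomial $u$, and $\phi^\alpha$ is trivial.

Let $k\ge2$. In case (ii), $\phi^\alpha$ is mixing by Proposition
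\ref{prop:noncoboundary}. In case (i), the flow $\overline\phi{}^{\overline\beta}$ is
measurably trivial or mixing by the inductive hypothesis, and then so is
$\phi^\alpha$ by Proposition \ref{prop:coboundary}.

Finally, the two alternatives exclude each other by Lemma \ref{lem:cohomologous},
since a constant time-change of $\phi$ has a linear toral flow as a factor.
\end{proof}

\begin{remark}
In \cite[\S3.3]{AFRU} finer towers of quotients are also allowed. At each stage one
divides only by the closure $K'\subset K$ of the one-parameter group generated by
some $Z=[X,Y]\in\g_k$. Every non-trivial character $v$ of $K'$ satisfies $v(Z)\ne0$,
which is the conclusion of Lemma \ref{lem:triple}. The proof above therefore applies
to the classes of time-changes defined by these towers as well, with $K'$ in place of
$K$ and induction on the height of the tower.
\end{remark}

\appendix
\section{Proof of Lemma \ref{lem:average}}

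We use Birkhoff's theorem for $\sigma$-finite measures \cite[Theorem 1.14]{Wal}: the
ergodic averages of an integrable function under a measure-preserving transformation
converge almost everywhere to an integrable function. The same holds for flows, as one
sees by considering the time-one map.

\begin{proof}[Proof of Lemma \ref{lem:average}]
The real or the imaginary part of $f$ is not a measurable coboundary, so we may assume
that $f$ is real. The flow $\Psi_s(x,w)=(\psi_sx,\,w+F_s(x))$ on $M\times\R$ preserves
$m\times\mathrm{Leb}$. Let $B=M\times[-2L,2L]$ and
\[
\Theta=\limsup_{\ell\to\infty}\frac1\ell\int_0^\ell\one_B\circ\Psi_s\diff s .
\]
This function is Borel and $\Psi$-invariant at every point, and it is integrable by
Birkhoff's theorem. The function $x\mapsto\int_\R\Theta(x,w)\diff w$ is
$\psi$-invariant, so it equals a finite constant $c$ on an invariant set of full
measure.

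Suppose that $c>0$. On that set, define the median
\[
u(x)=\inf\Big\{w\in\R:\int_{-\infty}^w\Theta(x,w')\diff w'\ge c/2\Big\},
\]
which is finite and Borel. Since $\Theta(\psi_sx,w+F_s(x))=\Theta(x,w)$, we have
$u(\psi_sx)=u(x)+F_s(x)$ for all $s$. As $s\mapsto\tau_\beta(x,s)$ maps $\R$ onto
$\R$, this means that $S_Tf=u\circ\phi_T-u$ for all $T$, contrary to the assumption.

Hence $\Theta=0$ almost everywhere. If $|w|\le L$ and $|F_s(x)|\le L$, then
$\Psi_s(x,w)\in B$. So for almost every $x$ the set $\{s\ge0:|F_s(x)|\le L\}$ has
density zero. Integrating over $x$ proves the lemma.
\end{proof}

\end{document}
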